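\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{Le}[thm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator*{\Res}{Res}

\title{\sf Singularities of Wronskian Solutions and the Splitting of Positons of the Korteweg-de Vries Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The real singularities of all spatially decaying real Wronskian solutions of the Korteweg-de Vries equation are counted at every time, and are located up to a bounded error at large times. It is then shown that a general positon of order $2m-1$ splits into $m$ positons of order one, which move apart like $|t|^{1/2}$. Their positions and phases are expressed through the roots of a generalized Hermite polynomial, also in the presence of negatons, complexitons and rational solutions. Positons of even order do not split. The positons of orders three and five are given as examples.
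\end{abstract}

\section{Introduction}

Many explicit solutions of the Korteweg-de Vries (KdV) equation come from Wronskian determinants. They include solitons \cite{Sa,FN}, positons \cite{Mat92}, negatons \cite{RSK} and complexitons \cite{Ma02}. Ma \cite{Ma04} showed that Matveev's generalized Wronskians are ordinary Wronskians with a triangular coefficient matrix, and constructed general positons and negatons of every order. He ended by asking for a general theory of their singularities. Ma and You \cite{MY} later solved the Wronskian conditions for an arbitrary real coefficient matrix.

Parts of such a theory exist. Rasinariu, Sukhatme and Khare \cite{RSK} followed the poles of low-order negatons and positons, and conjectured the number of poles of a negaton. Positon poles were also studied in \cite{MS}, and the spatial asymptotics of positons in \cite{Mat94}. Grinevich and Novikov \cite{GN} identified a weighted number of real poles with the number of negative squares of an indefinite metric, which the KdV flow conserves. Multiple eigenvalues off the continuous spectrum are known to produce groups of solitons at logarithmic distances \cite{WO,Sch}. The eigenvalue of a positon is embedded in the continuous spectrum, and that mechanism does not apply to it. What becomes of a positon of higher order at large times? Where are the singularities of a general interaction solution?

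In this paper we answer both questions for spatially decaying solutions. Theorem \ref{thm:count} gives the number of singular curves in terms of the Jordan data. Theorem \ref{thm:curves} locates every curve up to a bounded error, with no genericity assumption. Theorem \ref{thm:split} shows that a positon of order $2m-1$ and wave number $\omega$ splits into $m$ positons of order one, situated at
\[
x=-12\omega^2t+h\sqrt{12\omega|t|}+\mathrm{const}.
\]
Here $h$ runs over the real roots of a rotated generalized Hermite polynomial, and all constants and phases are explicit. Polynomials of this kind, which come from the Painlev\'e equations, are known to govern rogue wave patterns \cite{YY,CWWZ}. To our knowledge, the splitting law for positons and the resulting description of all interaction solutions are new.

\section{Normal form and expansion of Wronskians}

We work with the KdV equation
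\begin{equation}
u_t-6uu_x+u_{xxx}=0 .
\end{equation}
A \emph{real Wronskian solution} is $u=-2\partial_x^2\ln W$, where $W$ is the Wronskian of the components of a real vector $\Phi$. These components are linearly independent and satisfy
\begin{equation}
-\Phi_{xx}=\Lambda\Phi,\qquad \Phi_t=-4\Phi_{xxx},
\end{equation}
with an arbitrary real constant matrix $\Lambda$ \cite{MY}. We use the classical formula
\begin{equation}\label{crum}
W(y_1,\dots,y_d,f_1,\dots,f_n)=W(y_1,\dots,y_d)\,W(Df_1,\dots,Df_n),
\end{equation}
where $D$ is the monic operator of order $d$ annihilating the $y_i$.

Let $[\zeta^a]$ denote a Taylor coefficient. For polynomials $\gamma_j$ put
\[
\theta_j(z)=zx-4z^3t+\gamma_j(z),\qquad \phi_j(z)=e^{\theta_j(z)}+\epsilon_je^{-\theta_j(z)} .
\]
A \emph{block} of size $n_j$ and eigenvalue $\lambda_j=-k_j^2\ne0$ is the span $V_j$ of the functions $[\zeta^a]\phi_j(k_j+\zeta)$, $0\le a<n_j$. We need three kinds of these, and one block with eigenvalue zero.
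\begin{itemize}
\item \emph{Negaton blocks:} $k_j>0$, $\gamma_j$ is real and $\epsilon_j=\pm1$.
\item \emph{Complexiton blocks:} $\re k_j>0$, $\im k_j\neq0$ and $\epsilon_j=1$. They occur in complex conjugate pairs.
\item \emph{Positon blocks:} $k_j=i\omega_j$ with $\omega_j>0$, and $\phi_j(ik)=2\cos(kx+4k^3t+g_j(k))$ with $g_j$ real. Thus $\epsilon_j=1$ and $\gamma_j(ik)=ig_j(k)$.
\item \emph{The rational block} $V_0$ is spanned by $[z^{2a+1}]e^{\theta_0(z)}$, $0\le a<n_0$, with $\gamma_0$ real and odd. We put $n_0=0$ if it is absent.
\end{itemize}
We write $\E$ for the set of negaton and complexiton blocks. The general positon or negaton of order $n$ in \cite{Ma04} is a single block of size $n+1$. The following converse of the bridge in \cite{Ma04} is essentially the Jordan form analysis of \cite{MY}.

\begin{Le}
Every real Wronskian solution comes from a direct sum $V$ of blocks with distinct eigenvalues.
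\end{Le}

\begin{proof}
Let $V$ be the complex span of the components of $\Phi$. If it contains a pure exponential $e^{kx-4k^3t}$, replace it by $(\partial_x-k)V$, and do the same for $\bar k$ if $k\notin\R$. By (\ref{crum}) this does not change $u$. After finitely many steps $V$ contains no pure exponential. Every eigenspace of $\partial_x^2$ in $V$ is then one-dimensional, so every generalized eigenspace is a single Jordan chain.

For $k\ne0$, a chain of length $n$ has a generator
\[
[\zeta^{n-1}]\bigl(c(z)e^{zx-4z^3t}+d(z)e^{-zx+4z^3t}\bigr),\qquad z=k+\zeta .
\]
Here $c(k)d(k)\neq0$, because the eigenfunction is not a pure exponential. Since $z^2$ is a local coordinate, $c$ and $d$ may be multiplied by any common invertible series without changing the span. This gives the form $\phi_j$. For $k=0$ the generator is $[z^{2n-1}]c(z)e^{zx-4z^3t}$ with $c(0)\ne0$, and $c$ is an even invertible series times $e^{\gamma_0}$ with $\gamma_0$ odd. Real or mutually conjugate generators give the reality conditions. Only finitely many Taylor coefficients of each $\gamma_j$ matter.
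\end{proof}

From now on $W$ is the Wronskian of the listed basis of $V$, and $N=\dim V$. It is real up to a constant factor. Define
\[
\sum_{c\ge0}p_c\zeta^c=\exp\sum_{a\ge1}T_a\zeta^a,\qquad
S_{r,s}=\det(p_{s+a-c})_{0\le a,c<r},
\]
with $p_c=0$ for $c<0$. Write $\partial_a=\partial/\partial T_a$ and give $T_a$ the weight $a$. The rectangular Schur polynomial $S_{r,s}$ has weight $rs$ and contains $T_1^{rs}$ with a positive coefficient. Also $S_{r,0}=S_{0,s}=1$.

For a block $j\neq0$, put $E_j=e^{2\theta_j(k_j)}$ and $T_a=[\zeta^a]\,2\theta_j(k_j+\zeta)$. Thus
\begin{equation}\label{times}
T_1=2\bigl(x-12k_j^2t+\gamma_j'(k_j)\bigr),\quad T_2=-24k_jt+\mathrm{const},\quad T_3=-8t+\mathrm{const},
\end{equation}
and the other $T_a$ are constant. The \emph{terms} of this block are
\[
E_j^{\,r-n_j/2}\det(p_{a-c})_{a\in I,\,c\in J},\qquad I,J\subset\{0,\dots,n_j-1\},\quad |I|=|J|=r .
\]
The minor has weight $\sum I-\sum J\le r(n_j-r)$. Equality holds only for the \emph{principal term}
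\[
F_{j,r}=E_j^{\,r-n_j/2}S_{r,n_j-r}.
\]
For the rational block put $T_a=[\zeta^a]\theta_0(\zeta)$. Its terms are $\det(p_{2a+1-c})_{0\le a<n_0,\,c\in J}$ with $|J|=n_0$. Their weight is at most $n_0(n_0+1)/2$, with equality only for the principal term $J=\{0,\dots,n_0-1\}$.

\begin{Le}\label{le:exp}
$W$ is a linear combination of products of one term from each block, with coefficients independent of $x$, $t$ and the $\gamma_j$. A product of principal terms has a nonzero coefficient.

Attach to such a product the following nodes $z_\alpha$ with multiplicities $e_\alpha$: $k_j$ with $r_j$, $-k_j$ with $s_j=n_j-r_j$, and $0$ with $n_0$. Raising $r_j$ by one multiplies the coefficient by
\begin{equation}\label{ratio}
\epsilon_j(-1)^{s_j-1}(2k_j)^{s_j-r_j-1}\prod_\alpha\Bigl(\frac{z_\alpha-k_j}{z_\alpha+k_j}\Bigr)^{e_\alpha},
\end{equation}
where the product runs over the nodes of the other blocks.
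\end{Le}

\begin{proof}
Let $w_c(z)=\frac1{c!}\partial_z^c(1,z,\dots,z^{N-1})$. Multiply the generating series of the rows of block $j$ by $e^{\theta_j(k_j+\zeta)}$. This is a triangular row operation with determinant $E_j^{n_j/2}$, and it turns row $a$ into
\[
E_j\sum_cp_{a-c}\,w_c(k_j)+\epsilon_j(-1)^aw_a(-k_j).
\]
The rows of the rational block are $\sum_cp_{2a+1-c}\,w_c(0)$. Now expand by multilinearity and the Cauchy--Binet formula. For principal terms the remaining determinant is a confluent Vandermonde determinant, and the coefficient is
\[
\prod_{j\ne0}\epsilon_j^{s_j}(-1)^{s_j(s_j-1)/2}\prod_{\alpha<\beta}(z_\beta-z_\alpha)^{e_\alpha e_\beta}.
\]
Here the nodes are listed block by block, with $-k_j$ before $k_j$. This gives (\ref{ratio}).
\end{proof}

For fixed $t$ and $x\to\pm\infty$, the largest terms give $W=e^{cx}x^d(\Xi(x)+O(1/x))$ in the strip $|\im x|\le1$, where $\Xi$ is a trigonometric polynomial. If all positon blocks have even size, then $\Xi$ is a nonzero constant and $u\to0$. Otherwise $\Xi$ contains the two frequencies $\pm\sum\omega_j$, summed over the odd positon blocks. Then $\Xi\Xi''-\Xi'^2\not\equiv0$, and $u$ does not tend to zero. Therefore \emph{$u$ decays in space if and only if every positon block has even size $n_j=2m_j$.}

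Two families of polynomials will be needed. The first is
\[
P_{r,s}(Y)=S_{r,s}(2Y,-2i,0,0,\dots).
\]
Up to a constant, this is the generalized Hermite polynomial formed from the Wronskian of $H_s,\dots,H_{s+r-1}$, evaluated at $Y/(1+i)$. Its roots are simple \cite{NY}; see also \cite{MR}. Transposing a Young diagram changes the signs of the even-indexed $T_a$. Hence $P_{s,r}(Y)=\overline{P_{r,s}(Y)}$ for real $Y$, and $P_{m,m}$ is real. Since $S_{r,s}=(-1)^{r(r-1)/2}\det(\partial_1^{a+c}p_{r+s-1})_{0\le a,c<r}$, Jacobi's determinant identity gives
\begin{equation}\label{toda}
S_{r+1,s-1}S_{r-1,s+1}=(\partial_1S_{r,s})^2-S_{r,s}\,\partial_1^2S_{r,s}\qquad(r,s\ge1).
\end{equation}

The second family consists of the Yablonskii--Vorob'ev polynomials $\mathcal Y_n(y)$. Up to a constant, $\mathcal Y_n$ is $\det(p_{2a+1-c})_{0\le a,c<n}$ at $T=(y,0,-4/3,0,\dots)$ \cite{KO}. Its roots are simple \cite{FOU}, and exactly $\lceil n/2\rceil$ of them are real \cite{GN,Ro}.

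\begin{Le}\label{le:roots}
The polynomial $P_{m,m}$, of degree $m^2$, has exactly $m$ real roots. At each real root $h$ there is a real $\beta_h$ such that
\begin{equation}\label{beta}
e^{i\beta_h}=2(-1)^{m-1}P_{m+1,m-1}(h)/P_{m,m}'(h).
\end{equation}
Moreover, at $T=(2h,\mp2i,0,\dots)$ we have $\partial_3S_{m,m}=-\frac14h^2\,\partial_1S_{m,m}$.
\end{Le}

\begin{proof}
Reversing the columns gives $S_{m,m}=\pm\det(p_{a+b+1})_{0\le a,b<m}$. The entries are the coefficients of $(f(z)-f(w))/(z-w)$, where $f(z)=\sum p_cz^c$. Replace $z,w$ by $iz,iw$, so that $f=e^{2i\vartheta}$ with $\vartheta(z)=Yz+z^2$, and remove the factor $e^{i\vartheta(z)+i\vartheta(w)}$ by triangular operations. We find that $P_{m,m}$ is a constant multiple of the determinant of the real symmetric matrix
\[
\mathcal K(Y)=\Bigl([z^aw^b]\frac{\sin(\vartheta(z)-\vartheta(w))}{z-w}\Bigr)_{0\le a,b<m}.
\]
For real $\xi\ne0$, the function $\xi^T\mathcal K'(Y)\xi=\bigl|\sum_a\xi_a[z^a]e^{i\vartheta(z)}\bigr|^2$ is a nonzero polynomial in $Y$. By monotonicity and compactness of the unit sphere, all $m$ eigenvalues of $\mathcal K$ increase strictly from $-\infty$ to $+\infty$. Each vanishes once. They vanish at different points, because the roots of $P_{m,m}$ are simple.

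Identity (\ref{toda}) gives $|P_{m+1,m-1}(h)|=\frac12|P_{m,m}'(h)|$, so (\ref{beta}) has modulus one.

Finally, the operator $\mathcal D=\sum_a aT_a\partial_{a+1}$ satisfies $\mathcal Dp_{a+b+1}=a\,p_{a+b}+b\,p_{a+b}$. It therefore acts on the Hankel matrix by strictly triangular row and column operations, and $\mathcal DS_{m,m}=0$. At a zero of $S=S_{m,m}$ with $T_a=0$ for $a\geq3$, this and homogeneity give
\[
T_1\partial_2S+2T_2\partial_3S=0,\qquad T_1\partial_1S+2T_2\partial_2S=0 .
\]
Hence $\partial_3S=(T_1/2T_2)^2\partial_1S$.
\end{proof}

\section{The number of singularities}

Following \cite{GN}, we count a real pole $u\sim\ell(\ell+1)/(x-x_0)^2$ exactly $\lceil\ell/2\rceil$ times. For a negaton block put
\[
\sigma_j=\epsilon_j(-1)^{n_0+\sum_{0<k_i<k_j}n_i},\qquad
\nu_j=\begin{cases}n_j/2,&n_j\text{ even},\\ (n_j-\sigma_j)/2,&n_j\text{ odd},\end{cases}
\]
where the sum in the exponent runs over negaton blocks.

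\begin{thm}\label{thm:count}
Let $u$ be a decaying real Wronskian solution. At every time its real poles have the above form, and their number is
\begin{equation}\label{nu}
\nu=\sum_{\rm positons}m_j+\Bigl\lceil\frac{n_0}2\Bigr\rceil+\sum_{\rm negatons}\nu_j+\sum_{\rm complexiton\ pairs}n_j .
\end{equation}
The poles $x_1(t)\le\dots\le x_\nu(t)$ depend continuously on $t$ and on the coefficients of the $\gamma_j$.
\end{thm}

\begin{proof}
We construct an increasing symmetric matrix that degenerates exactly at the poles. It is a confluent form of the Gram matrix of the binary Darboux transformation \cite{MSa}. Fix $t$.

\emph{Step 1: passing to even chains.} Let $\delta\in\{0,1\}$ be the parity of $n_0$. Put $m_0=\lceil n_0/2\rceil$, and $m_j=n_j$ for $j\in\E$. Define
\[
Q(z)=z^\delta\prod_{j\in\E}(z-k_j)^{n_j},\qquad \mu(\lambda)=\prod_j(\lambda-\lambda_j)^{m_j},\qquad M=\deg\mu .
\]
With $\lambda=-z^2$ and $R_j(z)=\epsilon_jQ(z)/Q(-z)$, define $\psi(x,\lambda)$ near each root $\lambda_j$ of $\mu$ by
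\[
\psi=\begin{cases}
e^{\theta_j}+R_je^{-\theta_j},&j\in\E,\\
e^{\theta_j}/Q(z)+e^{-\theta_j}/Q(-z),&\text{positon blocks},\\
z^{2\delta-1}\bigl(e^{\theta_0}/Q(z)-e^{-\theta_0}/Q(-z)\bigr),&j=0 .
\end{cases}
\]
Then $\psi$ is holomorphic in $\lambda$, and
\[
-\psi_{xx}=\lambda\psi,\qquad \psi(x,\bar\lambda)=\overline{\psi(x,\lambda)},\qquad \psi(\cdot,\lambda_j)\not\equiv0 .
\]
The $2M=N+\deg Q$ functions $\partial_\lambda^a\psi(\cdot,\lambda_j)$, $a<2m_j$, are linearly independent, and $Q(\partial_x)$ maps them into $V$. So they span $\widetilde V=Q(\partial_x)^{-1}V$. By (\ref{crum}), the Wronskian of $\widetilde V$ has the same zeros as $W$, with the same orders.

\emph{Step 2: poles and corank.} The orders of vanishing at $x_0$ of the nonzero elements of $\widetilde V$ form a set of $2M$ integers. Since $\widetilde V$ is invariant under $\partial_x^2$, this set consists of the first $M+d$ even and the first $M-d$ odd nonnegative integers, for some integer $d$. The Wronskian then vanishes to order $d(2d-1)=\ell(\ell+1)/2$, where $\ell=2d-1$ if $d>0$ and $\ell=-2d$ otherwise. The corank of the Wronskian matrix is the number of orders that are at least $2M$. This number is $|d|=\lceil\ell/2\rceil$.

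\emph{Step 3: the symmetric form.} Put
\[
K(\lambda,\lambda')=\frac{\psi(\lambda)\psi_x(\lambda')-\psi_x(\lambda)\psi(\lambda')}{\lambda-\lambda'},\qquad
G_x(f,g)=\Res_\lambda\Res_{\lambda'}\frac{f(\lambda)g(\lambda')}{\mu(\lambda)\mu(\lambda')}K(\lambda,\lambda').
\]
Here $f,g$ are real polynomials of degree less than $M$, and $\Res$ is the sum of the residues at the roots of $\mu$. The kernel $K$ is holomorphic, and $G_x$ is real and symmetric.

A column relation of the Wronskian matrix is a pair of polynomials $A,B$ of degree less than $M$ with $A\psi+B\psi_x\equiv0\pmod{\mu^2}$. The values $\psi$ and $\psi_x$ never vanish together at a root of $\mu$. So the congruence holds modulo $\mu$ exactly when $A\equiv g\psi_x$ and $B\equiv-g\psi\pmod\mu$, for a unique $g$ of degree less than $M$. Hermite's interpolation formula then gives
\begin{align*}
A\psi+B\psi_x&=\Res_{\lambda'}\bigl(\mu(\lambda)-\mu(\lambda')\bigr)\frac{g(\lambda')}{\mu(\lambda')}K(\lambda,\lambda')\\
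&=\mu(\lambda)\Res_{\lambda'}\frac{g(\lambda')}{\mu(\lambda')}K(\lambda,\lambda').
\end{align*}
This is divisible by $\mu^2$ exactly when $g$ lies in the kernel of $G_x$. Thus $G_x$ and the Wronskian matrix have the same corank.

Since $K_x=\psi(\lambda)\psi(\lambda')$, we have
\[
\partial_xG_x(f,f)=\psi_f(x)^2,\qquad \psi_f=\Res\frac{f\psi}{\mu}.
\]
For $f\neq0$, $\psi_f$ is a nonzero exponential polynomial. Hence the ordered eigenvalues of $G_x$ increase strictly, and the poles, counted as above, are their zeros. This also proves the continuity statement, once the number of zeros is known to be constant.

\emph{Step 4: the signature at infinity.} For $j\in\E$, $R_j$ vanishes to order $m_j$ at $k_j$, so it does not contribute to $\psi_f$. All exponents in $\psi_f$ therefore have nonnegative real part. Thus $\psi_f\notin L^2(0,\infty)$, and by compactness $G_x$ is positive definite for large $x$.

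Now let $x\to-\infty$, and split $f/\mu$ into its partial fractions. On the subspace belonging to the positon and rational blocks, all exponents are imaginary, and $G_x$ tends to $-\infty$ uniformly on the unit sphere. The entries coupling a block in $\E$ to any other block tend to zero exponentially. Within a block $j\in\E$, with $\lambda'=-w^2$ and the index $j$ omitted,
\[
K=\frac{e^{\theta(z)+\theta(w)}-R(z)R(w)e^{-\theta(z)-\theta(w)}}{z+w}
+\frac{R(z)e^{\theta(w)-\theta(z)}-R(w)e^{\theta(z)-\theta(w)}}{w-z}.
\]
The contribution of the first fraction tends to zero. For the second, take the $w$-contour outside the $z$-contour. Only the pole $w=z$ of its last term contributes, and it gives the constant form
\[
\Res_{\lambda=\lambda_j}\frac{2zR_j\,fg}{\mu^2}.
\]
The function $2zR_j/\mu^2$ has a pole of order exactly $n_j$. So this form is a nondegenerate anti-triangular Hankel form of size $n_j$.

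For a negaton block, the identity $Q(z)/Q(-z)=(-1)^\delta\prod_{i\in\E}\bigl((k_i-z)/(k_i+z)\bigr)^{n_i}$ shows that the leading coefficient of the pole has sign $\sigma_j$. The form therefore has $\nu_j$ negative squares. A complexiton pair gives the real part of a nondegenerate complex bilinear form, which has $n_j$ negative squares. Altogether $G_x$ is nondegenerate with $\nu$ negative eigenvalues for large negative $x$. Exactly $\nu$ eigenvalues cross zero.
\end{proof}

For a single negaton, (\ref{nu}) is the formula conjectured in \cite[Eq.~(23)]{RSK}.

\section{Singular curves of interaction solutions}

To each block of a decaying solution we attach a velocity $v_j$ and finitely many moving points, called its \emph{marks}:
\begin{align}
\text{positon:}\quad&v_j=-12\omega_j^2,&&v_jt+h\sqrt{12\omega_j|t|},&&P_{m_j,m_j}(h)=0;\label{mark1}\\
\text{rational:}\quad&v_0=0,&&y\,(3t)^{1/3},&&\mathcal Y_{n_0}(y)=0;\label{mark2}\\
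j\in\E:\quad&v_j=\frac{4\re k_j^3}{\re k_j},&&v_jt+\frac{2r+1-n_j}{2\re k_j}\ln|t|,&&0\le r<n_j .\label{mark3}
\end{align}
Here $h$ and $y$ are real, and a complexiton pair has one common set of marks. A negaton mark is called \emph{active} if
\begin{equation}\label{active}
\sigma_j(-1)^r(\sgn t)^{n_j-1}=-1 .
\end{equation}
All other kinds of marks are active. By Lemma \ref{le:roots} and (\ref{nu}), there are exactly $\nu$ active marks. Denote them by $a_1(t)\le\dots\le a_\nu(t)$.

\begin{thm}\label{thm:curves}
For every decaying real Wronskian solution,
\[
x_i(t)=a_i(t)+O(1)\quad\text{as }t\to\pm\infty,\qquad 1\le i\le\nu .
\]
The velocities of different blocks may coincide.
\end{thm}

We first show that, away from its marks, each block has one dominant term.

\begin{Le}\label{le:dom}
Let $d$ be the distance from a real point $x$ to the marks of a block. If $d$ and $|t|$ are large enough, then one principal term of the block dominates: the ratio of any other term to it is $O(d^{-1}+|t|^{-1})$. This remains true on the complex disc of radius $1$ about $x$.

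For a positon block the dominant term is $F_{j,m_j}$. For $j\in\E$ it is $F_{j,r}$, where $r$ is the number of marks to the left of $x$.
\end{Le}

\begin{proof}
For a positon block of size $2m$ put
\[
\rho=\sqrt{12\omega|t|},\qquad Y=(x+12\omega^2t)/\rho,\qquad \varrho=\rho(1+|Y|).
\]
By (\ref{times}), $T_1=2\rho Y+O(1)$, $T_2=\mp2i\rho^2+O(1)$ and $T_3=O(\rho^2)$, where $\pm$ is the sign of $t$. The factors $E^{\pm1}$ are bounded. Therefore
\begin{equation}\label{lead}
S_{m,m}=\rho^{m^2}P_{m,m}(Y)+O(\varrho^{m^2-1}),
\end{equation}
and every other term is $O(\varrho^{m^2-1})$. The real roots of $P_{m,m}$ are simple, so $\rho^{m^2}|P_{m,m}(Y)|\ge c\,d\,\varrho^{m^2-1}$ with $c>0$. This proves the claim. The rational block is treated in the same way, with the scale $(3t)^{1/3}$ and the polynomial $\mathcal Y_{n_0}$.

Let $j\in\E$, and suppose first that $|x-v_jt|\le|t|^{1/2}$. Then $T_1\sim2(v_j-12k_j^2)t$, and the coefficient is nonzero because $\re(v_j-12k_j^2)=-8(\re k_j)^2$. The other $T_a$ are $O(t)$. So $S_{r,s}$ is a positive multiple of $T_1^{rs}(1+O(1/t))$, and each nonprincipal term is smaller than the principal term with the same $r$ by a factor $O(1/t)$. Moreover,
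\[
|F_{j,r+1}/F_{j,r}|\asymp e^{2(x-v_jt)\re k_j}|t|^{n_j-2r-1}=e^{2(x-b_r)\re k_j},
\]
where $b_r$ is the mark (\ref{mark3}) with index $r$. The claim follows.

If $|x-v_jt|>|t|^{1/2}$, all minors are bounded by a power of $|x-v_jt|$. One of the pure exponentials $F_{j,0}$ and $F_{j,n_j}$ then dominates by an exponentially large factor.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:curves}]
Fix a large constant $L$, and let $|t|$ be large. By Lemmas \ref{le:exp} and \ref{le:dom}, at distance at least $L$ from all marks, $W$ equals one product of principal terms times its coefficient, up to a small relative error. In particular $W\ne0$ there.

Suppose first that all marks are more than $2L$ apart. We show that $W$ changes sign between $a-L$ and $a+L$ for every active mark $a$. The contributions of the other blocks and pairs keep their signs on this interval.
\begin{itemize}
\item At a positon or rational mark, we cross a simple root of $P_{m,m}$ or of $\mathcal Y_{n_0}$.
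\item At a negaton mark, $r$ increases by one. The factor (\ref{ratio}) has sign $\sigma_j(-1)^{n_j-r-1}$, since the nonreal nodes occur in conjugate pairs of equal multiplicity. As $T_1\sim-16k_j^2t$, the quotient $F_{j,r+1}/F_{j,r}$ has sign $(-\sgn t)^{n_j-1}$. The product of these signs is the left side of (\ref{active}).
\item At a complexiton mark, $r$ increases by one in both blocks of the pair, and the product of their principal terms is positive. Apply (\ref{ratio}) twice, and put $\kappa=(\bar k_j-k_j)/(\bar k_j+k_j)$, which is purely imaginary. Up to a positive factor, the coefficient is multiplied by $\kappa^{r-s}\bar\kappa^{\,r-s+2}<0$.
\end{itemize}
Thus $\nu$ disjoint intervals each contain a pole. By Theorem \ref{thm:count} there are no further poles, and $|x_i-a_i|\le L$.

In general, replace $\gamma_j(z)$ by $\gamma_j(z)-c_jz$, with real $c_j$ that agree on conjugate pairs. This translates all terms and marks of block $j$ by $c_j$, and leaves the coefficients in Lemma \ref{le:exp} unchanged. So the estimates above hold uniformly in the $c_j$.

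Marks of the same block are far apart for large $|t|$, and there are at most $N$ marks in all. We can therefore choose the $c_j\in[0,5LN^2]$ one after another so that all translated marks are more than $2L$ apart. For this choice, the $i$-th pole is within $L'=L+5LN^2$ of $a_i$.

Now decrease the $c_j$ linearly to zero. Throughout this deformation, all poles stay in the union of the intervals of radius $L'$ about the original marks. The components of this union have length at most $2NL'$. By Theorem \ref{thm:count} the $i$-th pole moves continuously, so it stays in one component. Hence $|x_i-a_i|\le(2N+1)L'$.
\end{proof}

\section{Splitting of general positons}

The positon of order one is $-2\partial_x^2\ln\tau$ with
\[
\tau=2\omega(x+12\omega^2t+\mathrm{const})+\sin(2\omega x+8\omega^3t+\mathrm{const}).
\]
We now show that each curve (\ref{mark1}) carries such a wave.

Let $u$ be a decaying real Wronskian solution. Let $\Omega\subset\R$ be a closed set that contains no velocity of a negaton, complexiton or rational block. If $u$ has only positon blocks, we may take $\Omega=\R$. For a positon block with $v_j\in\Omega$, and with $\pm$ the sign of $t$, put
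\begin{equation}\label{shift}
\Pi_j^\pm(z)=z^{n_0}\prod_{l\in\E}\bigl(z\mp\sgn(v_j-v_l)k_l\bigr)^{n_l},\qquad
g_j^\pm(k)=g_j(k)+\arg\Pi_j^\pm(ik).
\end{equation}
The argument is any smooth branch near $k=\omega_j$. For each of the $m_j$ real roots $h$ of $P_{m_j,m_j}$, with $\beta_h$ given by (\ref{beta}), define
\begin{align}
X_{j,h}&=-12\omega_j^2t+h\sqrt{12\omega_j|t|}-(g_j^\pm)'(\omega_j)\mp\frac{h^2}{12\omega_j},\label{centre}\\
\tau_{j,h}&=2\omega_j(x-X_{j,h})+\sin\bigl(2\omega_jx+8\omega_j^3t+2g_j^\pm(\omega_j)\pm\beta_h\bigr).
\end{align}

\begin{thm}\label{thm:split}
For every $c_0>0$, as $t\to\pm\infty$,
\begin{equation}\label{resolution}
u=\sum_{j:\,v_j\in\Omega}\ \sum_h\bigl(-2\partial_x^2\ln\tau_{j,h}\bigr)+O(|t|^{-1/2}),
\end{equation}
uniformly for real $x$ such that $x/t\in\Omega$ and $|\tau_{j,h}(x,t)|\ge c_0$ for all $j,h$.
\end{thm}

Each $\tau_{j,h}$ increases with $x$ and has one real zero. So the last condition removes only a small neighbourhood of each pole.

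\begin{proof}
Fix a small $c_1>0$. For $x/t\in\Omega$, the marks of all blocks other than positon blocks are at distance at least a constant times $|t|$ from $x$.

\emph{Step 1: away from the marks.} Suppose that $x$ is at distance at least $c_1|t|^{1/2}$ from all positon marks. By Lemma \ref{le:dom}, on a unit disc about $x$, $W$ is a constant multiple of a product of principal terms, times $1+O(|t|^{-1/2})$. Each of these terms is either a pure exponential or a polynomial $S$. In the second case $S_x/S=O(|t|^{-1/2})$, because $S_x$ has lower weight. Cauchy's estimate gives $u=O(|t|^{-1/2})$. Every summand in (\ref{resolution}) is $O(|x-X_{j,h}|^{-1})=O(|t|^{-1/2})$ as well.

\emph{Step 2: reduction to one block.} Now let $x$ be within $c_1|t|^{1/2}$ of the mark of block $j$ that belongs to $h$. Then $v_j\in\Omega$ for large $|t|$. Write $\omega=\omega_j$, $m=m_j$ and $\rho=\sqrt{12\omega|t|}$. From here on we allow complex $x$ with $|\im x|\le1$.

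Every other block has a dominant term $F_l$, with relative error $O(1/t)$. All terms of block $j$ are $O(\rho^{m^2})$. The products in Lemma \ref{le:exp} that contain all the $F_l$ add up to $\prod F_l$ times a determinant. Its rows are those of block $j$, together with the rows $w_c(z_\alpha)$, $c<e_\alpha$, of the other nodes.

By (\ref{crum}), this determinant is a nonzero constant times the Wronskian of $\Pi(\partial_x)V_j$, where $\Pi(z)=\prod(z-z_\alpha)^{e_\alpha}$. The polynomial $\Pi$ is $\Pi_j^\pm$ times the factors $(z^2+\omega_l^2)^{m_l}$ of the other positon blocks, and these are real on the imaginary axis. So $\Pi(\partial_x)V_j$ is the positon block with phase $g=g_j^\pm$. If $W_*$ is its Wronskian, then
\begin{equation}\label{reduce}
W=\mathrm{const}\cdot\prod_{l\ne j}F_l\cdot\bigl(W_*+O(\rho^{m^2-2})\bigr).
\end{equation}

\emph{Step 3: the first two orders of $W_*$.} Normalize $W_*$ so that $S_{m,m}$ has coefficient one. There are four terms of weight $m^2-1$. Two are the principal terms with $r=m\pm1$. The other two have $r=m$, and arise from $S_{m,m}$ by lowering the least row index or raising the greatest column index. Each of these two equals $\partial_1S_{m,m}$.

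Their total coefficient is zero. Indeed, it does not depend on $t$ or $g$, so we may take $t=0$ and $g=0$. Then $W_*$ is a Wronskian of even functions of $x$, and it is even or odd. Its nonoscillating part is a polynomial of degree $m^2$, which therefore has no term $x^{m^2-1}$.

Using (\ref{ratio}) for the terms with $r=m\pm1$, we obtain
\begin{equation}\label{two}
W_*=S_{m,m}+\frac{(-1)^{m-1}}{2i\omega}\bigl(e^{2i\Theta}S_{m+1,m-1}-e^{-2i\Theta}S_{m-1,m+1}\bigr)+O(\rho^{m^2-2}),
\end{equation}
where $\Theta=\omega x+4\omega^3t+g(\omega)$.

Put $Y=(x+12\omega^2t+g'(\omega))/\rho$. By (\ref{times}),
\[
T_1=2\rho Y,\qquad T_2=\mp2i\rho^2+O(1),\qquad T_3=\mp\frac{2\rho^2}{3\omega}+O(1).
\]
So by homogeneity
\[
S_{m,m}=\rho^{m^2}P_{m,m}(Y)\mp\frac{2}{3\omega}\rho^{m^2-1}(\partial_3S_{m,m})(2Y,\mp2i,0,\dots)+O(\rho^{m^2-2}).
\]
Write $P_{m,m}(Y)=(Y-h)A(Y)$. For small $c_1$, $A$ is bounded away from zero in our region, and $\partial_1S_{m,m}=A(h)/2$ at $T=(2h,\mp2i,0,\dots)$.

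Evaluate the polynomial coefficients of $\rho^{m^2-1}$ in (\ref{two}) at $Y=h$, at the cost of an error $O(|Y-h|)$. For $t<0$ the polynomials $P_{m+1,m-1}$ and $P_{m-1,m+1}$ exchange their roles. Lemma \ref{le:roots} now gives
\[
W_*=\frac{\rho^{m^2-1}A(Y)}{2\omega}\Bigl[2\omega\rho(Y-h)\pm\frac{h^2}6+\sin(2\Theta\pm\beta_h)+O\bigl(|Y-h|+\rho^{-1}\bigr)\Bigr].
\]
The bracket is
\begin{equation}\label{bracket}
\tau_{j,h}+O\bigl((1+|x-X_{j,h}|)/\rho\bigr).
\end{equation}

\emph{Step 4: conclusion.} If $|\tau_{j,h}|\ge c_0$ at a real point, then $|\tau_{j,h}|\ge c(1+|x-X_{j,h}|)$ on a disc of fixed radius about it, with $c>0$. On this disc, (\ref{reduce}) and (\ref{bracket}) give
\[
W=C(t)\,\tau_{j,h}\,A(Y)\prod_{l\ne j}F_l\cdot\bigl(1+O(\rho^{-1})\bigr).
\]
The second logarithmic derivatives in $x$ of $A(Y)$ and of the $F_l$ are $O(\rho^{-1})$. By Cauchy's estimate, $u=-2\partial_x^2\ln\tau_{j,h}+O(\rho^{-1})$. The other summands in (\ref{resolution}) are $O(\rho^{-1})$.
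\end{proof}

Formula (\ref{shift}) shows that other positons cause no shift at all. This extends the absence of phase shifts found by Matveev \cite{Mat92} to the fragments of a positon of any odd order.

The positon of order one has $P_{1,1}=2Y$, so that $h=\beta_h=0$. For the general positon of order three,
\[
P_{2,2}=\tfrac43Y^4-4,\qquad P_{3,1}=\tfrac43Y^3+4iY,\qquad h=\pm3^{1/4},\qquad \beta_h=-\tfrac{2\pi}3 .
\]
As $t\to\pm\infty$, this solution becomes the sum of the two positons with
\begin{align*}
\tau_\varsigma={}&2\omega\Bigl(x+12\omega^2t+g'(\omega)-\varsigma\,3^{1/4}\sqrt{12\omega|t|}\Bigr)\pm\frac{\sqrt3}6\\
&+\sin\Bigl(2\omega x+8\omega^3t+2g(\omega)\mp\frac{2\pi}3\Bigr),\qquad \varsigma\in\{1,-1\}.
\end{align*}
For $g=0$ this can be checked on the explicit Wronskian in \cite[Eq.~(27)]{RSK}. For order five, $P_{3,3}$ is a multiple of $Y(Y^8-18Y^4-135)$. There are three fragments, with $h=0$ and $h=\pm(9+6\sqrt6)^{1/4}$.

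Positons of even order behave differently.

\begin{thm}\label{thm:even}
Let $u$ be a general positon of order $2m$, with wave number $\omega$ and phase $g$. Put $\rho=\sqrt{12\omega|t|}$, $Y=(x+12\omega^2t)/\rho$ and $\Theta=\omega x+4\omega^3t+g(\omega)$. Then $P=P_{m+1,m}$ has no real root. As $t\to\pm\infty$, uniformly for $x\in\R$,
\[
W=\mathrm{const}\cdot\rho^{m(m+1)}|P(Y)|\Bigl[\cos\Bigl(\Theta\pm\arg P(Y)+\frac{m\pi}2\Bigr)+O(|t|^{-1/2})\Bigr].
\]
For large $|t|$ all real zeros of $W$ are simple, and consecutive zeros are $\pi/\omega+O(|t|^{-1/2})$ apart.
\end{thm}

\begin{proof}
For $m=0$ we have $P=1$. For $m\geq1$, a real root of $P_{m+1,m}$ is also a root of $P_{m,m+1}$. By (\ref{toda}) with $(r,s)=(m,m+1)$, it would be a multiple root of $P_{m,m+1}$, which is impossible. Hence $|P(Y)|\asymp(1+|Y|)^{m(m+1)}$ on $\R$.

With $\varrho=\rho(1+|Y|)$, Lemma \ref{le:exp} gives
\[
W=\mathrm{const}\cdot\bigl(e^{-i\Theta}S_{m,m+1}+(-1)^me^{i\Theta}S_{m+1,m}+O(\varrho^{m(m+1)-1})\bigr).
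\]
Rescaling the two Schur polynomials as in (\ref{lead}) yields the formula. The same estimates hold after one differentiation in $x$, and the phase of the cosine has $x$-derivative $\omega+O(|t|^{-1/2})$. This gives the last statement.
\end{proof}

\section{Conclusion and remarks}

The real singular set of every decaying real Wronskian solution of the KdV equation consists of $\nu$ continuous curves, with $\nu$ given by (\ref{nu}). Up to bounded errors, these curves follow (\ref{mark1})--(\ref{mark3}). The poles within one block separate like $\ln|t|$ for negatons and complexitons, like $|t|^{1/3}$ for the rational block, and like $|t|^{1/2}$ for positons. This answers the question at the end of \cite{Ma04} for the whole decaying Wronskian class.

The general positons of \cite{Ma04} are now described at large times for every order. Those of order $2m-1$ split into $m$ positons of order one, according to (\ref{resolution}). Those of even order remain a slowly modulated lattice of poles. Of the arbitrary phase function $g$, only $g(\omega)$ and $g'(\omega)$ survive in these limits.

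Two cases are not covered. If a complexiton has exactly the velocity of a positon, Theorem \ref{thm:curves} still locates all the poles, but Theorem \ref{thm:split} does not give the profile near them. Interaction solutions that contain a positon of even order do not decay, and their large-time behaviour has not been treated here.

\begin{thebibliography}{99}
\small
\bibitem{Sa} J. Satsuma, J. Phys. Soc. Japan 46 (1979) 359.
\bibitem{FN} N. C. Freeman and J. J. C. Nimmo, Phys. Lett. A 95 (1983) 1.
\bibitem{Mat92} V. B. Matveev, Phys. Lett. A 166 (1992) 205 and 209.
\bibitem{RSK} C. Rasinariu, U. Sukhatme and A. Khare, Negaton and positon solutions of the KdV equation, arXiv:hep-th/9505133; J. Phys. A 29 (1996) 1803. Equation numbers refer to the arXiv version.
\bibitem{Ma02} W. X. Ma, Phys. Lett. A 301 (2002) 35.
\bibitem{Ma04} W. X. Ma, Wronskians, generalized Wronskians and solutions to the Korteweg-de Vries equation, Chaos Solitons Fractals 19 (2004) 163.
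\bibitem{MY} W. X. Ma and Y. You, Trans. Amer. Math. Soc. 357 (2005) 1753.
\bibitem{MS} H. Maisch and A. A. Stahlhofen, Dynamic properties of positons, Phys. Scr. 52 (1995) 228.
\bibitem{Mat94} V. B. Matveev, J. Math. Phys. 35 (1994) 2955.
\bibitem{GN} P. G. Grinevich and S. P. Novikov, Singular soliton operators and indefinite metrics, arXiv:1103.2505.
\bibitem{WO} M. Wadati and K. Ohkuma, J. Phys. Soc. Japan 51 (1982) 2029.
\bibitem{Sch} C. Schiebold, Nonlinearity 30 (2017) 2930.
\bibitem{YY} B. Yang and J. Yang, Rogue wave patterns in the nonlinear Schr\"odinger equation, arXiv:2101.00383.
\bibitem{CWWZ} H. Chen, D. Wu, C. Wu and G. Zhang, Vector rogue wave patterns associated with generalized Hermite and Okamoto polynomials, arXiv:2609.14457.
\bibitem{NY} M. Noumi and Y. Yamada, Nagoya Math. J. 153 (1999) 53.
\bibitem{MR} D. Masoero and P. Roffelsen, SIGMA 14 (2018) 002.
\bibitem{KO} K. Kajiwara and Y. Ohta, J. Math. Phys. 37 (1996) 4693.
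\bibitem{FOU} S. Fukutani, K. Okamoto and H. Umemura, Nagoya Math. J. 159 (2000) 179.
\bibitem{Ro} P. Roffelsen, SIGMA 8 (2012) 099.
\bibitem{MSa} V. B. Matveev and M. A. Salle, Darboux Transformations and Solitons, Springer, 1991.
\end{thebibliography}

\end{document}
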